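\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\sym}{\mathfrak S_n}
\newcommand{\sbo}{\preceq_B}
\newcommand{\wbo}{\preceq_W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\on}{\text{ on }}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}

\title{Finer asymptotics for comparability in Bruhat orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen the known asymptotics for the probability that two uniformly random permutations are comparable, in both Bruhat orders. For the weak order we show that this probability is $\exp(-\frac12n\log n+\beta n+O(n^{4/5}\log n))$. The best previous error term, due to Elvey Price and Park, was $o(n)$. For the strong order we determine the probability up to polynomial factors: it is $\exp(-\psi\log^2n+O(\log n))$, where $\psi\in[\frac14,\frac35]$ is the persistence exponent of the Brownian sheet. This proves a conjecture of Christo and Michelen in a stronger form. The first proof glues antichains by reflections. The second shows that positivity of the Ornstein--Uhlenbeck sheet is stable under local errors, even when these depend on the sheet.
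\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $\sym$ carries two partial orders built from its generators, the adjacent transpositions. The strong Bruhat order $\sbo$ goes back to Ehresmann \cite{E34} and records which Schubert cells lie in the closure of a given one. The (right) weak order $\wbo$ describes sorting by adjacent swaps, and its Hasse diagram is the graph of the permutohedron. We refer to \cite{BB05} for both.

The two orders have the same rank function, but they treat a random pair of permutations very differently. Weak comparability is a question about a random surface in three-space. Strong comparability is a question about the sign of a random field on the plane.

\subsection{Comparability}

Let $\sigma_1,\sigma_2$ be independent and uniform in $\sym$. Write $\mathcal W_n$ and $\mathcal B_n$ for the sets of intervals of the weak and strong orders, so that $|\mathcal W_n|=(n!)^2\,\Prob(\sigma_1\wbo\sigma_2)$ and $|\mathcal B_n|=(n!)^2\,\Prob(\sigma_1\sbo\sigma_2)$. Our first result gives a power-saving error term for the weak order.

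\begin{theorem}\label{thm:weak}
There is a constant $\beta$ such that, as $n\to\infty$,
\[
\Prob(\sigma_1\wbo\sigma_2)=\exp\bigl(-\tfrac12n\log n+\beta n+O(n^{4/5}\log n)\bigr).
\]
Equivalently, $|\mathcal W_n|=\exp(\frac32n\log n+(\beta-2)n+O(n^{4/5}\log n))$. In the upper bound, the error term may be replaced by $O(n^{3/4}\log^2n)$.
\end{theorem}

Both bounds rest on one gluing lemma. At a cost of essentially the perimeter, antichains over a triangle can be made compatible with each other's mirror images.

For the strong order, let $B$ be the Brownian sheet. Molchan \cite{M06} showed that there is a constant $\psi$ with
\begin{equation}\label{eq:psi}
\Prob\bigl(B\ge-1\on[0,T]^2\bigr)=\exp\bigl(-(\psi+o(1))\log^2T\bigr).
\end{equation}

\begin{theorem}\label{thm:strong}
As $n\to\infty$,
\[
\Prob(\sigma_1\sbo\sigma_2)=\exp\bigl(-\psi\log^2n+O(\log n)\bigr).
\]
Equivalently, $|\mathcal B_n|=(n!)^2\,n^{-\psi\log n+O(1)}$. Moreover, $\frac14\le\psi\le\frac35$.
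\end{theorem}

In logistic coordinates, the difference of the two permutation diagrams is close to a stationary Gaussian field on a diamond of area $2\log^2n$. The approximation fails near the boundary of the diamond. We show that this failure, and the shape of the diamond itself, cost only a constant factor per unit of boundary length.

The study of these probabilities began with Hammett and Pittel \cite{HP08}. Boretsky, Cornejo, Hodges, Horn, Lesnevich and McAllister \cite{BCHHLM26} proved
\[
\Prob(\sigma_1\wbo\sigma_2)=\exp\bigl((-\tfrac12+o(1))n\log n\bigr),\qquad
\Prob(\sigma_1\sbo\sigma_2)\ge\exp\bigl(-(6+o(1))\sqrt n\log^{3/2}n\bigr).
\]
Estimates for the weak order that are accurate to $e^{O(n)}$ also follow from work on random orders and pattern avoidance \cite{B92,CK16}. Elvey Price and Park \cite{EP26} proved that the constant $\beta$ exists, with error $o(n)$. The Gaussian coordinates and the tiling by reflected triangles in Section~\ref{sec:weak} are theirs. What we add is the near-perimeter cost of gluing, and a construction in which the size of the triangles follows the density.

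For the strong order, Christo and Michelen \cite{CM26} found the order of magnitude $\exp(-\Theta(\log^2n))$. They conjectured the value $\exp(-(\psi+o(1))\log^2n)$, which Theorem~\ref{thm:strong} confirms. We follow them in using a strong Gaussian approximation and the correlation inequality of Johnson, Leader and Long \cite{JLL20}.

We do not obtain closed forms for $\beta$ or $\psi$, and we do not claim that the error term in Theorem~\ref{thm:weak} is optimal.

\subsection{Organization}
Section~\ref{sec:background} gathers the tools and restates both problems. Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}, and Section~\ref{sec:strong} proves Theorem~\ref{thm:strong}. Each of these two sections states its main technical result, derives the theorem from it, and then proves that result.

\section{Background}\label{sec:background}

Throughout, $n$ is large, and $C,c$ are positive constants that may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$. The area of a plane set $X$ is $|X|$.

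\subsection{Analytic tools}

\begin{theorem}[see \cite{B98,P82}]\label{thm:gauss}
Let $X$ be a continuous centered Gaussian field on a compact set.
\begin{enumerate}
\item[(i)] (Pitt) If all covariances are nonnegative, then increasing events are positively correlated.
\item[(ii)] (Pr\'ekopa, Borell) The map $f\mapsto\Prob(X+f\ge0\text{ everywhere})$ is log-concave on bounded functions $f$.
\item[(iii)] (Cameron--Martin) If $G$ is centered and jointly Gaussian with $X$, and $h(z)=\E[GX(z)]$, then $\Prob(X+h\in\mathcal K)=\E[\one_{X\in\mathcal K}\,e^{G-\E G^2/2}]$ for every Borel set $\mathcal K$.
\end{enumerate}
\end{theorem}

For a signed measure or white noise $\xi$ on $[0,1]^2$, let $\|\xi\|$ be the supremum of $|\xi(I)|$ over axis-parallel rectangles $I$. If $W$ is a white noise, then $\|W\|$ has Gaussian tails. We call $W^\circ=W-W([0,1]^2)\Leb$ a tied-down noise.

\begin{theorem}[\cite{KMT75}; \cite{T77,CL98}]\label{thm:kmt}
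For $\lambda\ge2$, a Poisson variable $M$ of mean $\lambda$ and a standard normal $G$ can be coupled so that, for all $x>0$,
\[
\Prob(|M-\lambda-\sqrt\lambda G|>C\log\lambda+x)\le Ce^{-cx}.
\]
For $m\ge2$, the counting measure $N$ of $m$ independent uniform points in $[0,1]^2$ and a tied-down noise $W^\circ$ can be coupled so that, for all $x>0$,
\[
\Prob\bigl(\|N-m\Leb-\sqrt m\,W^\circ\|>(C\log m+x)\log m\bigr)\le Ce^{-cx}.
\]
\end{theorem}

\begin{lemma}\label{lem:poisson}
A Poisson process $N$ of intensity $\lambda$ and a white noise $W$ on $[0,1]^2$ can be coupled so that $\zeta=\|\lambda^{-1/2}(N-\lambda\Leb)-W\|$ satisfies $\sup_{\lambda\ge\lambda_0}\E\exp(T\lambda^{1/8}\zeta)<\infty$ for all $T,\lambda_0>0$.
\end{lemma}

\begin{proof}
For $\lambda$ in a compact subset of $(0,\infty)$ any coupling works. For large $\lambda$, sample $(M,G)$ and then $(N,W^\circ)$ with $m=M$, as in Theorem~\ref{thm:kmt}. Then $W^\circ$ is independent of $(M,G)$, so $W=W^\circ+G\,\Leb$ is a white noise, and
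\[
\sqrt\lambda\,\zeta\le\|N-M\Leb-\sqrt MW^\circ\|+\bigl((\sqrt M-\sqrt\lambda)^2+\|W^\circ\|^2\bigr)+|M-\lambda-\sqrt\lambda G|.
\]
Each of the three terms $X$ satisfies $\E e^{3\lambda^{-1/4}X}\le C$. For the first, use Theorem~\ref{thm:kmt} when $2\le M\le\lambda^2$, and the bound $M+\sqrt M\|W^\circ\|$ otherwise. The second has exponential tails uniformly in $\lambda$. The third is covered by Theorem~\ref{thm:kmt}. H\"older's inequality gives $\E e^{\lambda^{1/4}\zeta}\le C$, which suffices.
\end{proof}

\subsection{Bruhat orders}
We use two standard criteria \cite{BB05}. First, $\sigma_1\wbo\sigma_2$ if and only if every inversion of $\sigma_1^{-1}$ is an inversion of $\sigma_2^{-1}$. Second, put
\[
X_\sigma(a,b)=\#\{i\le a:\sigma(i)\le b\},\qquad Z(a,b)=X_{\sigma_1}(a,b)-X_{\sigma_2}(a,b).
\]
Then $\sigma_1\sbo\sigma_2$ if and only if $Z(a,b)\ge0$ for all $1\le a,b<n$.

Up-sets of the strong order are positively correlated \cite{JLL20}. Applying this in each variable gives the following, as noted in \cite{CM26}.

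\begin{theorem}\label{thm:jll}
Events of the form $\{Z(a,b)\ge0\text{ for all }(a,b)\in S\}$ are positively correlated.
\end{theorem}

\subsection{Antichains}
Order $\R^3$ coordinatewise, and let $a_n$ be the probability that $n$ independent standard Gaussian points form an antichain. Sort the points by their first coordinate. They form an antichain exactly when every pair that increases in the third coordinate decreases in the second. By the inversion criterion,
\[
a_n=\Prob(\sigma_1\wbo\sigma_2).
\]

For an intensity $\lambda$ on $\R^3$, the \emph{weight} of a family $\cA$ of finite sets is
\[
w_\lambda(\cA)=\sum_{m\ge0}\frac1{m!}\int\one\bigl[\{u^1,\dots,u^m\}\in\cA\bigr]\prod_j\lambda(u^j)\,du^j .
\]
Weights multiply when sets are chosen independently in disjoint regions. The family of all finite subsets of a region $X$ has weight $\exp\int_X\lambda$. Hence deleting the points in $X$ from every member of a family lowers its weight by at most this factor. Let $\cZ_\lambda(X)$ be the weight of all antichains in $X$. If $\varphi$ is the standard Gaussian density, then
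\begin{equation}\label{eq:gf}
\cZ_{t\varphi}(\R^3)=\sum_{n\ge0} t^na_n/n!.
\end{equation}

Let $\pi$ be the orthogonal projection onto $E=\{u_1+u_2+u_3=0\}$, and call $h(u)=(u_1+u_2+u_3)/\sqrt3$ the \emph{height} of $u$. Note that $\int_E\varphi^{2/3}=\frac32$. For $v=u-u'$,
\begin{equation}\label{eq:cone}
|h(v)|\le\sqrt2\,\|\pi v\|\ \text{ if $u,u'$ are incomparable},\qquad \|\pi v\|\le\sqrt2\,|h(v)|\ \text{ if they are comparable}.
\end{equation}

\subsection{The Ornstein--Uhlenbeck sheet}
For $z=(s,t)\in\R^2$ write $|z|=|s|+|t|$, and let $D_L=\{z:|z|\le L\}$. Let $U$ be the continuous centered Gaussian field with $\E[U(z)U(z')]=e^{-|z-z'|/2}$. Put $p_k(u)=\Prob(U+u\ge0\on[0,k]^2)$, which is positive by Theorem~\ref{thm:gauss}(iii). By Pitt's inequality,
\[
\Theta(u)=\lim_{k\to\infty}k^{-2}\log p_k(u)
\]
exists and is finite. It is nondecreasing, and it is concave by Theorem~\ref{thm:gauss}(ii). Set $\theta=-\Theta(0)$, and fix $\kappa\ge0$ such that
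\begin{equation}\label{eq:kappa}
\Theta(u)\le-\theta+\kappa u\qquad\text{for all }u\in\R.
\end{equation}

We identify $z=(s,t)$ with the point $(x,y)\in(0,1)^2$ given by $s=\log\frac x{1-x}$ and $t=\log\frac y{1-y}$. Define
\[
K_z(x',y')=\frac{(\one_{x'\le x}-x)(\one_{y'\le y}-y)}{\sqrt{x(1-x)y(1-y)}}.
\]
Computing covariances shows that we may take $U(z)=\int K_z\,dW$, with $W$ a white noise on $[0,1]^2$.

A \emph{cell} is a point $q\in\mathbb Z^2$ together with the square $\square_q=q+[0,1]^2$. This square corresponds to a rectangle $I_q\subset(0,1)^2$ with $|I_q|\asymp e^{-|q|}$. On $I_q$, the function $K_z$ is constant on each of at most four subrectangles. It is also bounded there by $Ce^{(|q|-|z-q|)/2}$, because its first factor equals $e^{-s/2}$ for $x'\le x$ and $-e^{s/2}$ otherwise, and likewise for the second. Thus
\begin{equation}\label{eq:kernel}
\Bigl|\int_{I_q}K_z\,d\xi\Bigr|\le C\|\xi\|_q\,e^{-|z-q|/2},\qquad\text{where }\|\xi\|_q=|I_q|^{-1/2}\sup_{I\subset I_q}|\xi(I)|.
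\end{equation}
The variables $Y_q=\|W\|_q$ are independent copies of $\|W\|$.

\section{The weak order}\label{sec:weak}

Consider the equilateral triangle and the prism
\[
T_\ell=\{u\in E:u_1\ge u_2\ge u_3\ge u_1-\ell\},\qquad P_\ell=\{u:\pi u\in T_\ell,\ |h(u)|\le\ell\}.
\]
Put $F(\ell)=\log\cZ_1(P_\ell)$. By scaling, $\log\cZ_t(P_\ell)=F(t^{1/3}\ell)$ for constant $t$. Let $G_\ell$ be the group generated by the reflections in the three vertical walls of $P_\ell$. Its elements are coordinate permutations followed by translations along $E$, so they preserve order, height and volume. The triangles $gT_\ell$, $g\in G_\ell$, tile $E$. The main technical result of this section is the following.

\begin{lemma}\label{lem:glue}
For $\ell\ge2$ there is a family $\cA$ of antichains in $P_\ell$ with $\log w_1(\cA)\ge F(\ell)-C\ell\log\ell$, such that $\bigcup_{g\in G_\ell}gA_g$ is an antichain for every choice of members $A_g\in\cA$.
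\end{lemma}

We assume it until Section~\ref{sec:glue}.

\begin{lemma}\label{lem:tau}
There is $\tau>0$ such that $F(2^j)\ge\tau|T_{2^j}|-C$ for all integers $j\ge0$, and $F(\ell)\le\tau|T_\ell|+C(1+\ell)\log(2+\ell)$ for all $\ell>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:cone}, the heights of an antichain over $T_\ell$ vary by at most $2\ell/\sqrt3$. So it lies in a vertical translate of $P_\ell$ by a multiple of $\ell/2$. Cutting $T_{2\ell}$ into four triangles gives $F(2\ell)\le4F(\ell)+C_1$ for a constant $C_1$. Hence $(F(2^j)+C_1/3)/|T_{2^j}|$ decreases to a limit $\tau$, which proves the first bound. Small balls centered on a lattice in $E$ are pairwise incomparable, so $\tau>0$.

For $\ell\ge2$, put $k=\lfloor2^j/\ell\rfloor$ and place members of $\cA$ over the $k^2$ triangles of $T_{k\ell}$. This gives $F(2^j)\ge k^2(F(\ell)-C\ell\log\ell)$. Letting $j\to\infty$ proves the second bound. For $\ell<2$ it is trivial.
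\end{proof}

Define $\beta=\frac12+\frac32\log\tau$ and $\Phi(n)=\min_{t>0}(\frac32\tau t^{2/3}-n\log t)$. The minimum is attained where $\tau t^{2/3}=n$, and Stirling's formula gives
\begin{equation}\label{eq:Phi}
\Phi(n)+\log n!=-\tfrac12n\log n+\beta n+O(\log n).
\end{equation}

\subsection{Lower bound via triangles of varying size}

\begin{proposition}\label{prop:lower}
We have $\log a_n\ge-\frac12n\log n+\beta n-Cn^{4/5}\log n$.
\end{proposition}

\begin{proof}
Let $\ell\asymp n^{1/5}$ be a power of two, and put $\eps=1/\ell$ and $\delta=\sqrt\eps$. Take $\cA$ from Lemma~\ref{lem:glue}. Subsets of $P_\ell$ with more than $C\ell^3$ points have total weight at most $1$. We may therefore pass to a subfamily whose members all have the same size $m$, and which satisfies
\begin{equation}\label{eq:brick}
\log w_1(\cA)\ge\tau|T_\ell|-C\ell\log\ell.
\end{equation}
For every $t>0$ we have $t^mw_1(\cA)\le e^{F(t^{1/3}\ell)}$. Taking $t=2$ and $t=\frac12$ and using Lemma~\ref{lem:tau} shows that $m\asymp\ell^2$.

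Now let $t\asymp n^{3/2}$, to be fixed below. Tile $E$ by squares $Q$ of side $\delta$ with centers $x_Q$, and write $\varphi_Q=\varphi(x_Q)$. Keep only the squares with $\varphi_Q^{2/3}\ge\eps$. These have $\|x_Q\|\le C\sqrt{\log n}$. In $Q$, scale the triangular tiling and the family $\cA$ by $(t\varphi_Q)^{-1/3}$. The scaled family has weight $w_1(\cA)$ at the constant intensity $t\varphi_Q$, and its heights are bounded by
\[
b_Q=\ell(t\varphi_Q)^{-1/3}\asymp\eps^{3/2}\varphi_Q^{-1/3}\le\eps.
\]
Place a reflected copy of a member of the scaled family over each triangle of $Q$ at distance at least $2b_Q$ from $\partial Q$. The union is an antichain. Within one square this is Lemma~\ref{lem:glue}, and between squares it follows from \eqref{eq:cone}.

The unused fraction of $Q$ is $O(b_Q/\delta)=O(\eps\varphi_Q^{-1/3})$. The discarded squares carry $O(\eps)$ of $\int_E\varphi^{2/3}$, and the midpoint rule has error $O(\delta^2)$. So the number $N$ of triangles used satisfies
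\[
N|T_\ell|=t^{2/3}\sum_Q|Q|\varphi_Q^{2/3}\bigl(1+O(\eps\varphi_Q^{-1/3})\bigr)=\tfrac32t^{2/3}(1+O(\eps)).
\]
Since $m\asymp|T_\ell|$, we can fix $t\asymp n^{3/2}$ so that $n'=mN$ lies in $[n,n+C\eps n]$.

It remains to replace $t\varphi_Q$ by the true intensity $t\varphi$. For a point $u$ of the construction over a triangle of $Q$ with centroid $y$,
\[
\log(\varphi(u)/\varphi_Q)=-\langle x_Q,y-x_Q\rangle+O(\delta^2+b_Q\|x_Q\|).
\]
The function $x-x_Q$ has integral zero over $Q$. Hence the average of $y-x_Q$ over the triangles used in $Q$ is $O(b_Q)$. Every triangle holds exactly $m$ points, so the replacement changes the logarithm of the weight by $O(\eps n\sqrt{\log n})$. With \eqref{eq:brick}, this gives
\[
\log\bigl(t^{n'}a_{n'}/n'!\bigr)\ge\tfrac32\tau t^{2/3}-C\eps n\log n.
\]
Thus $\log(a_{n'}/n'!)\ge\Phi(n')-C\eps n\log n$. The claim follows from \eqref{eq:Phi} and $a_n\ge a_{n'}$.
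\end{proof}

\subsection{Upper bound via a fixed tiling}

\begin{proposition}\label{prop:upper}
We have $\log a_n\le-\frac12n\log n+\beta n+Cn^{3/4}\log^2n$.
\end{proposition}

\begin{proof}
Let $t=(n/\tau)^{3/2}$ and $\delta=t^{-1/6}$. The region $\|\pi u\|>2\sqrt{\log t}$ has total intensity at most $1$ under $t\varphi$. Cover the remaining disc of $E$ by $O(t^{1/3}\log t)$ triangles $T=gT_\delta$, and ignore comparisons between points over different triangles. Put $\varphi_T=\max_T\varphi$.

An antichain over $T$ lies in a copy of $P_\delta$ centered at height $k\delta/2$, for some integer $k$. On this copy $\varphi\le\alpha_k\varphi_T$, where $\alpha_k\le1$ and $\sum_k\alpha_k\le C/\delta$. A nonempty antichain picks up at least one factor $\alpha_k$. Therefore
\[
\log\cZ_{t\varphi}(\pi^{-1}T)\le\log\Bigl(1+C\delta^{-1}e^{F(\delta(t\varphi_T)^{1/3})}\Bigr)\le\tau|T|(t\varphi_T)^{2/3}+Ct^{1/6}\log t,
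\]
by Lemma~\ref{lem:tau}. Since $\sum_T|T|\varphi_T^{2/3}\le\frac32+C\delta$, summing over $T$ yields
\[
\log\cZ_{t\varphi}(\R^3)\le\tfrac32\tau t^{2/3}+Ct^{1/2}\log^2t.
\]
Now apply \eqref{eq:gf} and \eqref{eq:Phi}.
\end{proof}

\subsection{The proof of Lemma~\ref{lem:glue}}\label{sec:glue}

The map $u\mapsto(u_2,u_3,u_1-\ell)+\frac\ell3(1,1,1)$ preserves the order and the prism $P_\ell$, and it permutes the three walls cyclically. We describe each step for the wall $u_1=u_2$, and transport it to the other two walls by this map.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
We attach a record to each antichain in $P_\ell$, and delete some of its points, in two steps.

First, cut the strips of $T_\ell$ along the walls, such as $\{u_1-u_2<2\}$, into $O(\ell)$ pieces of diameter at most $1$. For each piece, record an integer $k=O(\ell)$ such that all points over the piece have height in $[k,k+3]$. This is possible by \eqref{eq:cone}. Delete all points over the strips, and call the remaining antichain $\tilde A$. Given the record, the deleted points lie in a fixed region of volume $O(\ell)$.

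Second, for each integer $k=O(\ell)$ put
\[
\mu_k(\tilde A)=\min\{u_3:u\in\tilde A,\ u_1\le k\}\in\R\cup\{\infty\},
\]
and record $\lfloor\ell^2\mu_k(\tilde A)\rfloor$. Delete every point $u$ for which $\lfloor\ell^2u_3\rfloor$ equals one of these recorded values. Given the record, these points lie in $O(\ell)$ fixed slabs, each meeting $P_\ell$ in volume $O(1)$.

There are $e^{O(\ell\log\ell)}$ records. Choose the one whose antichains have the largest total weight, and let $\cA$ consist of what remains of them after both deletions. Then $\log w_1(\cA)\ge F(\ell)-C\ell\log\ell$.

Let $u\in A$ and $u'\in A'$ with $A,A'\in\cA$. As $G_\ell$ preserves the order, it suffices to show that $u\le gu'$ is impossible for $g\ne1$. We use induction on the length of $g$.

Suppose that $g$ is the reflection in $u_1=u_2$, so that $u_1\le u_2'$ and $u_3\le u_3'$. Let $\tilde A\supset A$ and $\tilde A'\supset A'$ be the antichains before the second deletion, and put $k=\lceil u_1\rceil$. Then $\mu_k(\tilde A)\le u_3$. The records agree, so $\mu_k(\tilde A')$ is finite, and it is attained at some $v\in\tilde A'$. By the first deletion,
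\[
v_1\le k<u_2'+1<u_1'\qquad\text{and}\qquad v_2\le v_1-2<u_2'.
\]
Since $v$ and $u'$ are incomparable, $v_3>u_3'$. Hence $\mu_k(\tilde A)\le u_3<\mu_k(\tilde A')$. The two ends have the same recorded value, so $u$ was deleted in the second step. This is a contradiction.

Now suppose that $g$ has length at least two. Some wall, say $u_1=u_2$, separates $T_\ell$ from $gT_\ell$, and if $s$ is its reflection then $sg$ is shorter than $g$ \cite[Chapter~4]{H90}. Put $v=gu'$. If $u\le v$, then $u_2\le u_1\le v_1\le v_2$, and so $u\le sv=sgu'$. Since $sg\ne1$, this contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Combine Propositions~\ref{prop:lower} and~\ref{prop:upper}.
\end{proof}

\section{The strong order}\label{sec:strong}

We need two facts about the sheet $U$. The first controls deterministic perturbations.

\begin{lemma}\label{lem:shift}
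If $D$ is a parallelogram and $f$ is continuous on $D$, then
\[
\Prob(U+f\ge0\on D)\le\exp\Bigl(-\theta|D|+\kappa\int_Df\Bigr).
\]
\end{lemma}

The second controls random perturbations, which may depend on $U$. Put $\eps_0=1/(16\sqrt{\kappa+1})$.

\begin{definition}\label{def:error}
Let $(\omega_q)_{q\in\mathbb Z^2}$ be independent random elements such that $\omega_q$ determines $W$ on $I_q$. Let $\eta_q\ge0$ be a function of $\omega_q$. We call $\Delta(z)=\sum_q\eta_qe^{-|z-q|/4}$ an \emph{error field} with parameters $(A,\Sigma)$ if there are numbers $\eps_q\in(0,\eps_0]$ such that, for all cells $q,q'$,
\[
\E e^{\eta_q/\eps_q^2}\le A,\qquad\eps_q\le e^{|q-q'|/16}\eps_{q'},\qquad\sum_q\eps_q\le\Sigma.
\]
\end{definition}

\begin{proposition}\label{prop:stable}
Let $L\ge1$ and $D=D_L$, and let $\Delta$ be an error field with parameters $(A,\Sigma)$. The following hold with $C$ depending only on $A$.
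\begin{enumerate}
\item[(a)] For every continuous $f$, $\ \Prob(U+\Delta+f\ge0\on D)\le\exp(-\theta|D|+\kappa\int_Df+C\Sigma)$.
\item[(b)] There is a deterministic set $S$ of at most $C(\Sigma+L)$ cells such that
\[
\Prob(U\ge\Delta\on D\cap\square_q\text{ for all }q\notin S)\ge\exp\bigl(-\theta|D|-C(\Sigma+L)\bigr).
\]
\end{enumerate}
\end{proposition}

Both are proved in Section~\ref{sec:stable}. We first use them to estimate $\Prob(\sigma_1\sbo\sigma_2)$.

\subsection{Coupling the permutations to the sheet}

Let $L=\log n$ and $\nu\in\{n,\,n-n^{3/5}\}$. A cell is \emph{inner} if $|q|\le L$, and \emph{outer} otherwise. Independently for $i=1,2$, take a Poisson process $N^i$ of intensity $\nu$ and a white noise $W^i$ on $[0,1]^2$, constructed independently on the rectangles $I_q$. On inner cells we couple them by Lemma~\ref{lem:poisson}, rescaled to $I_q$, with $\lambda=\nu|I_q|\asymp e^{L-|q|}$. On outer cells we take them independent.

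Put $U^i(z)=\int K_z\,dW^i$ and $\Gamma^i(z)=\nu^{-1/2}\int K_z\,dN^i$. Let $W=(W^1-W^2)/\sqrt2$, so that $U=(U^1-U^2)/\sqrt2$. For a large constant $C_0$, define
\[
\eta_q^0=\begin{cases}C_0\sum_i\|\nu^{-1/2}(N^i-\nu\Leb)-W^i\|_q&\text{if $q$ is inner},\\
C_0\bigl(1+\sum_i\|W^i\|_q\bigr)e^{-(|q|-L)/4}&\text{if $q$ is outer},\end{cases}
\]
\[
\Delta_0(z)=\sum_q\eta_q^0e^{-|z-q|/4},\qquad R(z)=C_0\sum_{q\text{ outer}}(N^1+N^2)(I_q)\,e^{(|q|-L-|z-q|)/2}.
\]
Since $\int K_z\,d\Leb=0$, the bound \eqref{eq:kernel} gives
\begin{equation}\label{eq:close}
|\Gamma^i-U^i|\le(C/C_0)(\Delta_0+R)\quad\on D_{L+3}.
\end{equation}
By Lemma~\ref{lem:poisson}, for every fixed $T$,
\begin{equation}\label{eq:moment}
\sup_{n,q}\ \E\exp\bigl(Te^{||q|-L|/8}\eta_q^0\bigr)<\infty.
\end{equation}

Let $M^i$ be the number of points of $N^i$. Add independent uniform points to $N^i$, or delete randomly chosen points, to reach exactly $n$. The result is a uniform sample, independent of $M^i$. Its ranks define $\sigma_i$. Let $H_q$ be the supremum, over $i$ and $|z-q|\le3$, of $n^{-1/2}|\sum_pK_z(p)|$, where $p$ runs over the points added to $N^i$.

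For a uniform point $p$, the variable $K_z(p)$ has mean $0$ and variance $1$. Moreover $e^{(s+t)/2}K_z(p)$ is the product of the independent martingales $1-\one_{p_1>x}/(1-x)$ and $1-\one_{p_2>y}/(1-y)$. Doob's $L^2$ inequality, applied once in each variable, gives
\begin{equation}\label{eq:added}
\E[H_q^2\mid N^1,N^2,W^1,W^2]\le Cn^{-2/5}\qquad\text{when }n-2n^{3/5}\le M^1,M^2\le n.
\end{equation}
If $\nu=n-n^{3/5}$, the condition on $M^1,M^2$ fails with probability at most $Ce^{-cn^{1/5}}$.

Let $z_{ab}\in\R^2$ correspond to $(a/n,b/n)$. Put $v(z)=\sqrt{nx(1-x)y(1-y)}$ and $m_q=e^{L-\max(|q_1|,|q_2|)}$. Let $K$ be a constant that is large in terms of $C_0$.

\begin{lemma}\label{lem:compare}
For each cell with $|q|\le L-K$ there is an event $\mathcal F_q$ with $\Prob(\mathcal F_q)\le C\exp(-cm_q^{1/6})$ such that the following holds outside $\mathcal F_q$. If $M^1,M^2\le n$, and $z,z_{ab}\in\square_q$ satisfy $|z-z_{ab}|\le m_q^{-1/3}$, then
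\[
\Bigl|\frac{Z(a,b)}{\sqrt2\,v(z_{ab})}-U(z)\Bigr|\le\Delta_0(z)+R(z)+Cm_q^{-1/12}+CH_q.
\]
\end{lemma}

\begin{proof}
Write $m=m_q$, and note that $e^K\le m\le n$. Put $\bar a=\min(a,n-a)$, and define $\bar b$ likewise. Both are at least $cm$. Fix $i$. Let $x_{(a)}$ and $y_{(b)}$ be the order statistics of the two coordinates of the $i$th sample, and let $z'$ correspond to $(x_{(a)},y_{(b)})$. Expanding the product in $K_{z'}$ gives the usual linearization of the empirical copula,
\[
X_{\sigma_i}(a,b)-\frac{ab}n=\frac{v(z')}{\sqrt n}\sum_pK_{z'}(p)-n\Bigl(x_{(a)}-\frac an\Bigr)\Bigl(y_{(b)}-\frac bn\Bigr),
\]
where $p$ runs over the sample.

By Chernoff's bound, outside an event of probability $C\exp(-cm^{1/3})$ we have $|nx_{(a)}-a|\le\bar a^{2/3}$ and $|ny_{(b)}-b|\le\bar b^{2/3}$ for all $z_{ab}\in\square_q$. Then $|z'-z_{ab}|\le Cm^{-1/3}$. Also, the last term above is $O(n^{-1/6}v(z_{ab}))$, because $v(z_{ab})\asymp\sqrt{\bar a\bar b/n}$. Therefore
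\[
\frac{X_{\sigma_i}(a,b)-ab/n}{v(z_{ab})}=(1+O(m^{-1/3}))\,\Gamma^i(z')+O(H_q+m^{-1/6}).
\]
By Gaussian concentration, outside a further event of probability $C\exp(-cm^{1/6})$, the field $U^i$ is bounded by $m^{1/12}$ within distance $3$ of $q$, and it varies there by at most $m^{-1/12}$ over distances $Cm^{-1/3}$.

Now use \eqref{eq:close} at $z'$, and move from $z'$ to $z$. This changes $\Delta_0$ and $R$ by a bounded factor, which $C_0$ absorbs. Subtracting the cases $i=1,2$ finishes the proof.
\end{proof}

Let $\mathcal E_q$ be the event that $Z(a,b)\ge0$ whenever $z_{ab}\in\square_q$. Then $\{\sigma_1\sbo\sigma_2\}=\bigcap_q\mathcal E_q$.

\begin{lemma}\label{lem:cell}
For every cell, $\Prob(\mathcal E_q)\ge\exp(-C\min(1,e^{L-|q|}))$.
\end{lemma}

\begin{proof}
Suppose first that $|q|\le L-K_1$, for a large constant $K_1$. Take $\nu=n-n^{3/5}$. By \eqref{eq:moment} and the definition of $R$, we have $\E\sup_{\square_q}(\Delta_0+R)\le Ce^{-K_1/8}$. By \eqref{eq:added}, the error in Lemma~\ref{lem:compare} is then at most $1$ with probability as close to $1$ as we like. Hence $\Prob(\mathcal E_q)\ge\frac12p_1(-1)$.

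Now suppose that $|q|>L-K_1$. The law of $Z$ is invariant under $a\mapsto n-a$, under $b\mapsto n-b$, and under transposition. So we may assume that the largest $a$ and $b$ with $z_{ab}\in\square_q$ satisfy $a\le b\le n/2$. Then $ab/n\le Ce^{L-|q|}$, and in particular $a\le n/4$. The event $X_{\sigma_2}(a,b)=0$ implies $\mathcal E_q$, and its probability is $\prod_{j=0}^{a-1}(1-\frac b{n-j})\ge e^{-Cab/n}$.
\end{proof}

\subsection{The comparability estimate}

\begin{proposition}\label{prop:strong}
We have $\log\Prob(\sigma_1\sbo\sigma_2)=-2\theta L^2+O(L)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:strong} from Proposition~\ref{prop:stable}]
Put $D=D_{L-K}$, so that $|D|=2L^2+O(L)$. Let $\mathcal X$ consist of the cells with $L-K-2<|q|\le L+2$, together with the inner cells with $m_q\le e^{\sqrt L}$. The latter lie near the four corners of the diamond, so $\#\mathcal X=O(L)$. Call the other inner cells \emph{regular}; they lie in $D$. The union $\mathcal F$ of the events $\mathcal F_q$ over regular cells has probability at most $e^{-L^3}$.

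Let $r_q$ be the distance from $q$ to $\mathcal X$, and note that $r_q\le||q|-L|+C$. Set
\[
\eps_q=\eps_0\max\bigl(e^{-r_q/16},\,L^{-1}e^{-(|q|-L)_+/16}\bigr),\qquad
\eta_q=\eta_q^0+C_0Y_qe^{-r_q/4}+2L^{-2}\one_{q\text{ inner}}.
\]
Let $\omega_q$ consist of $W^1,W^2$ on $I_q$ and, for inner $q$ only, of $N^1,N^2$ on $I_q$. By \eqref{eq:moment}, these data define an error field $\Delta$ with $A=O(1)$ and $\Sigma=O(L)$. The pair $(U,\Delta)$ is independent of $R$. We have $\Delta\ge\Delta_0+L^{-2}$ on $D$. By \eqref{eq:kernel}, we also have $\Delta\ge|U|$ on the cells of $\mathcal X$.

\smallskip\noindent\textbf{Upper bound.}
Take $\nu=n$. The event $M^1=M^2=n$ has probability at least $c/n$ and is independent of $(\sigma_1,\sigma_2)$. On it, $H_q=0$. Every point of a regular cell is within $C/m_q$ of some $z_{ab}$ in that cell. Lemma~\ref{lem:compare} therefore gives
\[
\frac cn\,\Prob(\sigma_1\sbo\sigma_2)\le\Prob(U+\Delta+R\ge0\on D)+e^{-L^3}.
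\]
Condition on $R$ and apply Proposition~\ref{prop:stable}(a). The first term on the right is at most $e^{-\theta|D|+CL}\,\E e^{\kappa\int_DR}$.

If $q$ is at distance $\rho$ from $D$, then $\int_De^{-|z-q|/2}dz\le C(1+\rho)e^{-\rho/2}$. For an outer cell, $\rho=|q|-L+K$. As $K$ is large,
\[
\kappa\int_DR\le\frac12\sum_{q\text{ outer}}(1+|q|-L)\,(N^1+N^2)(I_q).
\]
These counts are independent Poisson variables with means $O(e^{L-|q|})$. Thus
\[
\log\E e^{\kappa\int_DR}\le C\sum_{q\text{ outer}}e^{(L-|q|)/2}\le CL,
\]
which proves the upper bound.

\smallskip\noindent\textbf{Lower bound.}
Take $\nu=n-n^{3/5}$. Proposition~\ref{prop:stable}(b) gives a set $S$ of $O(L)$ cells such that, with probability at least $e^{-\theta|D|-CL}$, we have $U\ge\Delta$ on every regular cell outside $S$. Independently, with probability at least $e^{-CL}$, the outer cells contain no Poisson points, so that $R=0$.

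Remove the event that some $M^i$ lies outside $[n-2n^{3/5},n]$, whose probability is negligible by comparison. By \eqref{eq:added} and a union bound, the conditional probability that $H_q\le L^{-3}$ for all regular $q$ is then at least $\frac12$. Finally remove $\mathcal F$. On what remains, Lemma~\ref{lem:compare} shows that $\mathcal E_q$ holds for every regular $q\notin S$. So these events hold simultaneously with probability at least $e^{-\theta|D|-CL}$.

By Lemma~\ref{lem:cell}, the product of $\Prob(\mathcal E_q)$ over all other cells is at least $e^{-CL}$. Theorem~\ref{thm:jll} completes the proof.
\end{proof}

\subsection{The proofs of Lemma~\ref{lem:shift} and Proposition~\ref{prop:stable}}\label{sec:stable}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
Let $p$ be the probability in question. Tile the plane by half-open translates of $D$, and extend $f$ periodically. By Pitt's inequality, every translate $g$ of the extension satisfies
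\[
\Prob(U+g\ge0\on[0,k]^2)\ge p^{k^2/|D|+O(k)}.
\]
By log-concavity, the same bound holds for every finite average $g$ of translates. Averages over fine grids of translations are Riemann sums, so they converge uniformly to the mean $\bar f$ of $f$. Hence $|D|^{-1}\log p\le\Theta(\bar f+\eps)$ for every $\eps>0$. Now apply \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Put $k_q=\lfloor\eta_q/\eps_q\rfloor$. Then $\Prob(k_q=j)\le Ae^{-j/\eps_q}$, so the vector $\mathbf k=(k_q)$ almost surely has finite support. We use throughout that $\sum_{j\ge1}e^{-j/(4\eps)}\le4\eps$.

\smallskip\noindent\textbf{Step 1: resampling.}
We claim that, for every finitely supported $\mathbf j$ and continuous $f$,
\begin{equation}\label{eq:resample}
\Prob(U+f\ge0\on D,\ \mathbf k=\mathbf j)\le e^{-\theta|D|+\kappa\int_Df}\prod_{q:\,j_q\ge1}Ce^{-j_q/(2\eps_q)}.
\end{equation}
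Let $Q$ be the support of $\mathbf j$. Replace $W$ by fresh noise on $I_q$ for each $q\in Q$, and write $U'$ and $Y_q'$ for the new variables. Then $U'$ is a copy of $U$ independent of $(\omega_q)_{q\in Q}$. The event that every $Y_q'$, $q\in Q$, is at most its median has probability at least $2^{-\#Q}$, and it is independent of all the $\omega_q$. On this event, \eqref{eq:kernel} gives
\[
U(z)\le U'(z)+C\sum_{q\in Q}(Y_q+1)e^{-|z-q|/2}.
\]
Condition on $(\omega_q)_{q\in Q}$ and apply Lemma~\ref{lem:shift} to $U'$. The left side of \eqref{eq:resample} is then at most
\[
e^{-\theta|D|+\kappa\int_Df}\prod_{q\in Q}2\,\E\bigl[\one_{k_q=j_q}e^{C(Y_q+1)}\bigr].
\]
The Cauchy--Schwarz inequality proves the claim.

\smallskip\noindent\textbf{Step 2: part (a).}
If $\mathbf k=\mathbf j$, then $\Delta\le\sum_q(j_q+1)\eps_qe^{-|z-q|/4}$. This function has integral $64\sum_q(j_q+1)\eps_q$ over the plane. Add it to $f$ in \eqref{eq:resample} and sum over $\mathbf j$. Our choice of $\eps_0$ gives $64\kappa\eps_q\le1/(4\eps_q)$, so the extra factor is at most
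\[
\prod_qe^{64\kappa\eps_q}\Bigl(1+C\sum_{j\ge1}e^{-j/(4\eps_q)}\Bigr)\le e^{C\Sigma}.
\]

\smallskip\noindent\textbf{Step 3: a conditional form of part (b).}
Define $\mathsf e(L)$ by $\Prob(U\ge0\on D_L)=e^{-\theta|D_L|-\mathsf e(L)}$. It is nonnegative by Lemma~\ref{lem:shift}. We first prove (b) with $\mathsf e(L)+1$ in place of $L$ in both error terms.

For a large constant $C_1$, put $G=C_1\sum_q\eps_qU(q)$ and $h(z)=\E[GU(z)]=C_1\sum_q\eps_qe^{-|z-q|/2}$. Both $\E G^2$ and $\int h$ are $O(\Sigma)$. The Cameron--Martin formula and Cauchy--Schwarz give
\[
\Prob(U+h\ge0\on D)\,\Prob(U-h\ge0\on D)\ge e^{-\E G^2}\,\Prob(U\ge0\on D)^2.
\]
Bounding the first factor by Lemma~\ref{lem:shift}, we get
\begin{equation}\label{eq:margin}
\Prob(U\ge h\on D)\ge e^{-\theta|D|-2\mathsf e(L)-C\Sigma}.
\end{equation}

Let $J(\mathbf j)=\sum_qj_q/(4\eps_q)$. Summing \eqref{eq:resample} with $f=0$ gives
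\[
\E\bigl[\one_{U\ge0\text{ on }D}\,e^{J(\mathbf k)}\bigr]\le e^{-\theta|D|+C\Sigma}.
\]
By Markov's inequality, at least half of the event in \eqref{eq:margin} has $J(\mathbf k)\le J_0$, where $J_0=2\mathsf e(L)+C(\Sigma+1)$. Since $\sum_{\mathbf j}e^{-J(\mathbf j)}\le e^{4\Sigma}$, at most $e^{J_0+4\Sigma}$ vectors satisfy $J(\mathbf j)\le J_0$. For one of them,
\[
\Prob(U\ge h\on D,\ \mathbf k=\mathbf j)\ge e^{-\theta|D|-C(\mathsf e(L)+\Sigma+1)}.
\]

Let $S$ be the set of cells $q'$ such that $e^{|q-q'|/8}\le j_q$ for some $q$. Then $\#S\le C\sum_qj_q\le CJ_0$. If $\mathbf k=\mathbf j$, $q'\notin S$ and $z\in\square_{q'}$, then
\[
\Delta(z)\le\sum_q2e^{|q-q'|/8}\cdot e^{|q-q'|/16}\eps_{q'}\cdot e^{-|z-q|/4}\le C_2\,\eps_{q'},
\]
with $C_2$ an absolute constant. This is at most $h(z)$ once $C_1\ge eC_2$, which completes the step.

\smallskip\noindent\textbf{Step 4: the bound $\mathsf e(L)\le CL$.}
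Tile $D_{kL}$ by $k^2$ translates $D^i$ of $D_L$. Let $Q_i$ be the set of cells contained in $D^i$. Let $W^i$ equal $W$ on $I_q$ for $q\in Q_i$, and let it be fresh noise elsewhere. The resulting sheets $U^i$ are independent. By \eqref{eq:kernel}, $|U^i-U|\le\Delta$ on $D^i$, where $\Delta$ is built from
\[
\eta_q=C\sum_{i:\,q\notin Q_i}(Y_q+\|W^i\|_q)\,e^{-\operatorname{dist}(q,D^i)/4}.
\]

Let $r_q$ be the distance from $q$ to $\bigcup_i\partial D^i$. If $q\notin Q_i$, then $\operatorname{dist}(q,D^i)\ge r_q-2$. So the exponential factors in $\eta_q$ sum to at most $Ce^{-r_q/8}$. With $\eps_q=\eps_0e^{-r_q/16}$, it follows that $\Delta$ is an error field with $A=O(1)$ and $\Sigma=O(k^2L)$.

Apply Step 3 on $D_{kL}$. It bounds from below the probability that, for every $i$, we have $U^i\ge0$ on $D^i\cap\square_q$ for all $q\notin S$. This probability is a product over $i$. By Pitt's inequality, each cell of $S$ can be restored, in each of the $O(1)$ tiles that it meets, at the cost of a factor $p_1(0)$. We obtain
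\[
k^2\mathsf e(L)\le C\bigl(\mathsf e(kL)+k^2L\bigr).
\]
Covering $D_{kL}$ by squares of a large fixed side, and using Pitt's inequality again, shows that $\mathsf e(kL)=o(k^2)$ as $k\to\infty$. Hence $\mathsf e(L)\le CL$, and (b) follows from Step 3.
\end{proof}

\subsection{The constant}

\begin{lemma}\label{lem:psi}
The constant in \eqref{eq:psi} is $\psi=2\theta$.
\end{lemma}

\begin{proof}
The field $e^{-(s+t)/2}B(e^s,e^t)$ has the law of $U$. With $L=\log T$, the probability $p$ in \eqref{eq:psi} is therefore that of $U+e^{-(s+t)/2}\ge0$ on $(-\infty,L]^2$. The symmetry $z\mapsto-z$, Pitt's inequality and Lemma~\ref{lem:shift} give
\[
p^2\le\Prob\bigl(U+e^{-|s+t|/2}\ge0\on[-L,L]^2\bigr)\le e^{-4\theta L^2+CL}.
\]

For the converse, cover the triangle $\{s,t\le L,\ s+t\ge0\}$ by squares of side $j$. They contribute at least $p_j(0)^{2L^2/j^2+O(L)}$. The rest of the quadrant is covered by $O(L+|d|)$ cells on which $s+t\le-d$, for each integer $d\ge-2$. Each of these contributes at least $\max(p_1(0),1-Ce^{-d/2})$, for a total of $e^{-O(L)}$. Apply Pitt's inequality, and let $L\to\infty$ and then $j\to\infty$.
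\end{proof}

\begin{lemma}\label{lem:bounds}
We have $\frac18\le\theta\le\frac3{10}$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $w=U(0,\cdot)$ on $C[0,\ell]$, and let $\mathcal K=\{w\ge0\}$. The process $s\mapsto U(s,\cdot)$ is Markov, with semigroup $\mathsf P_r=e^{-r\mathsf N/2}$ on $L^2(\mu)$, where $\mathsf N$ is the number operator \cite{B98}. Put $\mathsf A_r=\one_{\mathcal K}\mathsf P_r\one_{\mathcal K}$. Then $\langle1,\mathsf A_r^m1\rangle$ is the probability that $U(jr,\cdot)\in\mathcal K$ for $0\le j\le m$.

Nelson's theorem \cite{N73} says that $\mathsf P_r$ is a contraction from $L^{1+\rho}$ to $L^{1+1/\rho}$, where $\rho=e^{-r/2}$. With H\"older's inequality, it gives $\|\mathsf A_r\|_{L^2\to L^2}\le\mu(\mathcal K)^{\tanh(r/4)}$. Since $e^{t/2}w_t$ is a Brownian motion at time $e^t$, we have $\mu(\mathcal K)\le Ce^{-\ell/2}$. Hence $\theta\ge\tanh(r/4)/(2r)$, and letting $r\to0$ gives $\theta\ge\frac18$.

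For the upper bound, let $F\ge0$ vanish off $\mathcal K$, with $\|F\|_2=1$ and finite energy $\mathcal I=\langle F,\mathsf NF\rangle=\E\|\nabla F\|^2$. If $F$ is bounded, two applications of Jensen's inequality to spectral measures give
\[
\|F\|_\infty^2\langle1,\mathsf A_r^m1\rangle\ge\langle F,\mathsf A_r^mF\rangle\ge\langle F,\mathsf P_rF\rangle^m\ge e^{-mr\mathcal I/2}.
\]
Let $r\to0$ with $mr=k$ fixed, apply Lemma~\ref{lem:shift} to $[0,k]\times[0,\ell]$, and let $k\to\infty$. This yields $\theta\le\mathcal I/(2\ell)$. By truncation, the same holds for unbounded $F$.

We take $F$ proportional to $(w_0w_\ell)^{3/2}\exp(-\frac32\int_0^\ell w_t^{-2}dt)$ on $\{\min w>0\}$, and zero elsewhere. By L\'evy's modulus of continuity, the integral diverges when $\min w=0$. So $F$ is continuous and log-concave, hence locally absolutely continuous, along almost every Cameron--Martin line. The gradient of $\log F$ is represented by the measure
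\[
3w_t^{-3}dt+\tfrac32\bigl(\delta_0/w_0+\delta_\ell/w_\ell\bigr),
\]
with norm given by the kernel $e^{-|t-t'|/2}$.

By Doob's transform with the function $x^3$, under $F^2\mu$ the path $w$ is the stationary diffusion with generator $\mathcal L=\frac12\partial_x^2+(\frac3x-\frac x2)\partial_x$. Its marginal law is $\chi_7$, so $\E w_t^{-4}=\frac1{15}$. Since $(\frac12-\mathcal L)x^{-1}=2x^{-3}$, we have $\int_0^\infty e^{-r/2}\,\E[w_r^{-3}\mid w_0]\,dr\le\frac12w_0^{-1}$. Therefore
\[
9\iint_{[0,\ell]^2}\E[w_t^{-3}w_{t'}^{-3}]\,e^{-|t-t'|/2}\,dt\,dt'\le9\ell\,\E w_0^{-4}=\tfrac35\ell.
\]
The two point masses have bounded mean square norm, so $\mathcal I\le\frac35\ell+O(\sqrt\ell)$. Letting $\ell\to\infty$ gives $\theta\le\frac3{10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Combine Proposition~\ref{prop:strong} with Lemmas~\ref{lem:psi} and~\ref{lem:bounds}.
\end{proof}

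\end{document}
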